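\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cK}{{\cal K}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\Ho}{\mathring{H}}
\newcommand{\ha}{\hat\alpha}

\title{Flux, Gaugino Condensation and Anti-Branes\\ in Strongly Warped Heterotic M-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the moduli potential generated by flux, gaugino condensates and anti-five-branes in five-dimensional heterotic M-theory, to all orders in the warping. The result holds for any Calabi-Yau threefold and any number of branes and anti-branes, and includes back-reaction through third order in the anti-brane tension. We determine the exact prefactor of the condensate. We also show that the familiar perfect square must be supplemented by a local term which rescales the tension of the orbifold plane. The known potential is recovered at weak warping. Finally, without any expansion, we bound the four-dimensional curvature by the condensate on each plane separately. In particular, this theory has no de Sitter solution if either plane is free of condensates, however many anti-branes are added.
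\end{abstract}

\section{Introduction}

Gray, Lukas and Ovrut \cite{GLO1,GLO2} obtained the moduli potential of heterotic M-theory \cite{HW,LOSW} with five-branes, an anti-five-brane, flux and gaugino condensation. Their calculation is an expansion about an unwarped interval. It gives the anti-brane energy to second order in the strong coupling parameter $\epsilon_S$, and the flux energy to leading order. The condensate terms include first order thresholds in the exponent, but their prefactor is given only at leading order for large moduli. Beyond that limit, no simple condensate was found which reconciles the component calculation with four-dimensional supergravity. In this paper we sum the expansion in the warping, carry the anti-brane back-reaction one order further, and find the condensate exactly.

The reason for doing so is that the observed couplings favour an interval whose warping is not small \cite{Witten}. Weak warping is nevertheless the approximation in which anti-brane uplifting was proposed \cite{Buch,BO}, and it is still used in recent work on boundary condensates \cite{ABCV}. Results at finite warping exist in the supersymmetric case. Paccetti Correia, Schmidt and Tavartkiladze found the exact K\"ahler potential for $h^{1,1}=1$ with five-branes \cite{CST}. For general $h^{1,1}$ it was written as an integral over the interval in \cite{CS}, and evaluated in one further example. Warped reductions with many vector multiplets were also studied in \cite{BC}. Ahmed and Moss showed, for $h^{1,1}=1$ without five-branes, that warping does not correct the flux and condensate superpotentials \cite{AM}. To our knowledge, the potential for a general threefold and the back-reaction of anti-branes have not been computed at finite warping.

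Our method is to use the harmonic functions of the BPS domain wall as variables, both on and off shell. The chiral moduli are then the first derivatives of a single function, whose second derivatives give the inverse K\"ahler metric. This shows that the supergravity potential differs from the perfect square by a term localized on the orbifold planes. That term explains the difficulty met in \cite{GLO2}. Being local, it also carries over to vacua with anti-branes.

The paper is organized as follows. Section~\ref{setup} states the five-dimensional theory and our assumptions, and defines the potential. Flux and gaugino condensation are treated in the supersymmetric case in Section~\ref{susy}. Anti-branes are added in Section~\ref{anti}, where we also recover the results of \cite{GLO1,GLO2}. The bound on de Sitter vacua is derived in Section~\ref{dS}, and the complete potential is collected in Section~\ref{concl}. Three Appendices contain the longer proofs.

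\section{Anti-Branes on the Warped Interval}\label{setup}

\subsection{The five-dimensional theory}

The extended objects are labelled $p=0,\dots,N+1$. The orbifold planes, or walls, are $p=0,N+1$, and the index $w$ runs over these two values only. The charges $\beta^{(p)}_k$ sum to zero. The tensions are $\tau^{(p)}_k=\beta^{(p)}_k$ for walls and five-branes, and $\tau^{(p)}_k=-\beta^{(p)}_k$ for anti-branes. We set the reference length $\pi\rho$ to one and, with the constant $\epsilon_0$ of \cite{GLO2}, define
\begin{equation}
\alpha^{(p)}_k=2\epsilon_0\beta^{(p)}_k,\qquad
\Delta^{(p)}_k=\epsilon_0\big(\tau^{(p)}_k-\beta^{(p)}_k\big).
\end{equation}
Thus $\Delta^{(p)}$ is non-zero only for anti-branes. The step function $\ha_k$ is the sum of the $\alpha^{(p)}_k$ to the left of a given point.

The relevant part of the action \cite{LOSW,GLO1} is, up to an overall factor and Gibbons-Hawking terms,
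\begin{align}
S={}&\int d^5x\sqrt{-g}\Big[\tfrac12R-\tfrac14G_{kl}\,\partial b^k\partial b^l-\tfrac14(\partial\ln V)^2
-\cK_{a\bar b}\,\partial\fz^a\partial\bar\fz^{\bar b}-\frac{\|\partial\xi\|^2}{V}-\frac{G^{kl}\ha_k\ha_l}{4V^2}\Big]\nonumber\\
&-\sum_p\int d^4x\sqrt{-g_{(p)}}\;\frac{(\alpha^{(p)}_k+2\Delta^{(p)}_k)\,b^k}{2V}.\label{action}
\end{align}
Here $V$ is the volume of the threefold $X$. The K\"ahler moduli obey $d_{klm}b^kb^lb^m=6$, and $G_{kl}=-\partial_k\partial_l\ln(d_{ijm}b^ib^jb^m)$ is positive definite. The $\fz^a$ are the complex structure moduli, with K\"ahler potential $\cK$. The field $\xi$ takes values in $H^3(X,\mathbb R)$, and $\|\cdot\|$ is the Hodge norm. The remaining field strengths vanish in maximally symmetric vacua \cite{GLO2}. The corresponding axions enter only through the theta angles in the gauge kinetic functions
\begin{equation}
f_{(w)}=V_{(w)}+i\theta_{(w)},
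\end{equation}
where $V_{(w)}$ is the value of $V$ on the wall.

We need one fact from special geometry. For a real class $\chi$, let $W[\chi]=\sqrt2\,(\chi^A{\cal G}_A-\tilde\chi_A{\cal Z}^A)$, where $({\cal Z}^A,{\cal G}_A)$ are the periods. Let $W_a[\chi]$ be its K\"ahler covariant derivative at fixed $\chi$. Then (see Appendix B of \cite{GLO2})
\begin{equation}\label{hodge}
\|\chi\|^2=e^{\cK}\big(|W[\chi]|^2+\cK^{a\bar b}\,W_a[\chi]\,\overline{W_b[\chi]}\big).
\end{equation}
In particular, $\chi\mapsto(W[\chi],W_a[\chi])$ is a real-linear isomorphism onto $\mathbb C^{h^{2,1}+1}$.

A gaugino bilinear couples linearly to the normal derivative of $\xi$, through the perfect square of \cite{DRSW,Horava}. Equivalently, it shifts the boundary value of $\xi$ \cite{AM,MOS}. The gauge dynamics can also generate a potential on its own wall. With $n$ the quantized flux, we therefore write
\begin{equation}\label{walldata}
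\xi|_{\rm left}=-\Lambda_{(0)},\qquad \xi|_{\rm right}=n+\Lambda_{(N+1)},\qquad
S\to S-\sum_w\int d^4x\sqrt{-g_{(w)}}\;u_{(w)}.
\end{equation}
The quantities $\Lambda_{(w)}$ and $u_{(w)}$ are respectively linear and quadratic in the condensate. They will be determined in Section~\ref{susy}.

Our assumptions are the following.
\begin{itemize}
\item The bulk is described by the classical action \eqref{action}. Its scalars stay inside the K\"ahler cone, and the threefold is small compared with the scale on which they vary. In the notation of \cite{GLO2}, we take $\epsilon_R\ll1$ but do not expand in $\epsilon_S$.
\item The gauge dynamics is local to its wall. That is, $\Lambda_{(w)}$ and $u_{(w)}$ depend only on the charge of that wall and on the values of the scalars there. Corrections to the wall action with four-dimensional derivatives are neglected.
\item Membrane instantons and bulk loops are omitted, charged matter vanishes and bundle moduli are held fixed, as in the potential of \cite{GLO2}.
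\end{itemize}
The word ``exact'' below always refers to this theory.

\subsection{The energy as a sum of squares}

Take $ds^2=a(r)^2ds_4^2+dr^2$, where $ds_4^2$ is maximally symmetric with scalar curvature $R_4$. The reduced Lagrangian has the form
\begin{equation}\label{Lred}
\tfrac12\cQ R_4-E,\qquad \cQ=\int a^2dr,
\end{equation}
with $E$ independent of $R_4$. We change variables to
\begin{equation}\label{vars}
H_k=\tfrac12a^2d_{klm}b^lb^m,\qquad V=a^6e^{\omega},\qquad dx=\frac{a^2}{V}\,dr.
\end{equation}
The extended objects lie at $0=x_0<x_1<\dots<x_{N+1}=L$, and $\cQ=\int V\,dx$. The $H_k$ are local coordinates on the space of $a$ and $b^k$. Hence $a^6=P(H)$, where $P$ is homogeneous of degree three and is fixed by the intersection numbers. We write
\begin{equation}\label{Pdefs}
P^k=\frac{\partial P}{\partial H_k}=a^4b^k,\qquad \gamma^k=\frac{P^k}{P},\qquad
\Gamma^{kl}=-\frac{\partial\gamma^k}{\partial H_l}=\frac{G^{kl}}{a^4},\qquad
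\Gamma^{klm}=\frac{\partial\Gamma^{kl}}{\partial H_m},
\end{equation}
and $\Gamma_{kl}$ for the inverse of $\Gamma^{kl}$. Let a dot denote $d/dx$, and put $Y_k=\dot H_k+\ha_k+H_k\dot\omega$. Appendix A proves \eqref{Pdefs} and the off-shell identity
\begin{align}
E={}&\int_0^Ldx\,e^{-\omega}\Big[\tfrac14\Gamma^{kl}Y_kY_l-\tfrac12\dot\omega^2
+\cK_{a\bar b}\,\dot\fz^a\dot{\bar\fz}^{\bar b}+\frac{\|\dot\xi\|^2}{V}\Big]\nonumber\\
&+\sum_p\Big[e^{-\omega}\Delta^{(p)}_k\gamma^k\Big]_{x_p}+\sum_w\Big[a^4u_{(w)}\Big]_{x_w}.\label{E}
\end{align}

If $\Delta$, $n$ and the condensates vanish, $E$ is stationary on
\begin{equation}\label{BPS}
H_k=\Ho_k(x)\equiv\eta_k-\sum_{p=0}^N\alpha^{(p)}_k(x-x_p)\,\Theta(x-x_p),\qquad \omega=0,
\end{equation}
with $\fz$ constant and $\Theta$ the unit step function. This is the BPS domain wall of \cite{LOSW}. We collect its parameters into $\ell_i=(\eta_k,x_1,\dots,x_N,L)$ and define
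\begin{equation}\label{Q}
Q(\ell)=\int_0^LP\big(\Ho(x)\big)\,dx.
\end{equation}
This function is homogeneous of degree four in $\ell$.

\subsection{Moduli and the potential}

For a general configuration we write $H=\Ho+h$ and impose
\begin{equation}\label{slice}
\int_0^Lh_k\,dx=0,\qquad \int_0^LV\,dx=Q(\ell).
\end{equation}
The first condition defines $\eta_k$. The second fixes the normalization of $ds_4^2$, since under $a\to ca$ its two sides scale as $c^2$ and $c^8$. The moduli are $\ell_i$, the axions and the average of $\fz^a$. This extends to finite warping the definition of moduli by orbifold averages used in \cite{GLO1}.

The Einstein frame potential is
\begin{equation}\label{Udef}
U=E/Q^2,
\end{equation}
with $E$ made stationary at fixed moduli. The ratio $E/\cQ^2$ is invariant under $a\to ca$. At a critical point of $U$ we therefore have $\delta E=2(E/\cQ)\,\delta\cQ$ for every variation. These are the field equations of \eqref{Lred} with $R_4=4QU$. Critical points of $U$ are thus exact five-dimensional solutions. Away from them, the form of $U$ depends as usual on the definition of the moduli.

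We count $\Delta$, $n$ and the condensates as being of order $\lambda$, and keep the dependence on all the $\alpha^{(p)}$ exact. Physically, $\lambda$ controls the vacuum energy in units of the Kaluza-Klein scale, and it must be small for a four-dimensional description to apply. For an anti-brane it is of order $\epsilon_S$ times the anti-brane charge. The warping due to the walls and five-branes can be large. Appendix C shows that $U$ has a convergent expansion for small $\lambda$.

For constant $\fz$, the equation for $\xi$ says that $e^{-\omega}V^{-1}\dot\xi$ is constant. The $\xi$ term in \eqref{E} then equals
\begin{equation}\label{Exi}
\frac{\|n+\Lambda_{(0)}+\Lambda_{(N+1)}\|^2}{I},\qquad I=\int_0^LVe^{\omega}\,dx.
\end{equation}

\section{Flux and Gaugino Condensation: Supersymmetric Case}\label{susy}

In this section there are no anti-branes. All sources in \eqref{E} are then of order $\lambda^2$, so to that order we may evaluate them on \eqref{BPS}. There $I=Q$, and
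\begin{equation}\label{U5}
U=\frac{\|n+\Lambda_{(0)}+\Lambda_{(N+1)}\|^2}{Q^3}+\frac1{Q^2}\sum_w\Big[a^4u_{(w)}\Big]_{x_w}.
\end{equation}
We will fix $\Lambda_{(w)}$ and $u_{(w)}$ by comparing this with four-dimensional supergravity.

\subsection{The exact K\"ahler metric}

The chiral moduli are the gauge kinetic functions and the complexified actions of open membranes \cite{MPS,CS}. A basis $\Phi^i$ has real parts $\phi^i=(t^k,\zeta^p,V_{(N+1)})$, where
\begin{equation}
t^k=\int b^kdr=\int_0^LP^kdx,\qquad \zeta^p=\alpha^{(p)}_k\int_{x_p}^LP^kdx\qquad(p=1,\dots,N).
\end{equation}
Thus $t^k={\rm Re}\,T^k$, while $\zeta^p$ measures a membrane stretched from the $p$-th five-brane to the right wall. Differentiating \eqref{Q} with respect to $\eta_k$, $x_p$ and $L$ gives precisely these quantities:
\begin{equation}\label{legendre}
\phi^i=\frac{\partial Q}{\partial\ell_i}.
\end{equation}
Let $Q^{ij}=\partial^2Q/\partial\ell_i\partial\ell_j$. Appendix B shows that this matrix has an inverse $Q_{ij}$, so the $\phi^i$ are good local coordinates.

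The axionic shift symmetries, and the fact that $\fz$ is constant on \eqref{BPS}, imply that $K=\tilde K(\phi)+\cK$. By holomorphy, the same symmetries leave the flux superpotential $W[n]$ uncorrected. Now switch off the condensates in \eqref{U5} and use \eqref{hodge}. In supergravity the coefficient of $\cK^{a\bar b}D_aW\overline{D_bW}$ is $e^K$, so
\begin{equation}\label{Kahler}
\tilde K=-3\ln Q.
\end{equation}
Since $Q=\int V^{1/3}dr$, this agrees with the integral obtained by superspace methods in \cite{CS}. For $h^{1,1}=1$ and $d_{111}=6$ one has $P=(H/3)^3$. Each segment then contributes $3(V_{\rm left}^{4/3}-V_{\rm right}^{4/3})/(4\ha)$ to $Q$, as in \cite{CST}.

In general one cannot write $Q$ explicitly in terms of the $\phi^i$, but \eqref{legendre} makes this unnecessary. Homogeneity gives $\ell_i\phi^i=4Q$ and $Q^{ij}\ell_j=3\phi^i$. Hence $\ell_i\,d\phi^i=3\,dQ$, and
\begin{equation}
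\frac{\partial\tilde K}{\partial\phi^i}=-\frac{\ell_i}{Q},\qquad
\frac{\partial^2\tilde K}{\partial\phi^i\partial\phi^j}=-\frac{Q_{ij}}{Q}+\frac{\ell_i\ell_j}{3Q^2}.
\end{equation}
The same two relations show that the inverse of the last matrix is $\phi^i\phi^j-QQ^{ij}$. Since $\partial/\partial\Phi^i$ acts on $K$ as $\frac12\partial/\partial\phi^i$, we obtain
\begin{equation}\label{inverse}
K^{i\bar j}=4\big(\phi^i\phi^j-QQ^{ij}\big),\qquad K^{i\bar j}K_{\bar j}=-2\phi^i,\qquad K^{i\bar j}K_iK_{\bar j}=4.
\end{equation}
Appendix B proves that this metric is positive. The last two identities were conjectured in \cite{CS} for general intersection numbers in the presence of five-branes.

For any superpotential $W(\Phi,\fz)$, with $W_i=\partial W/\partial\Phi^i$, inserting \eqref{inverse} into the F-term potential gives
\begin{equation}\label{UF}
U=\frac{e^{\cK}}{Q^3}\Big[\,|W-2\phi^iW_i|^2+\cK^{a\bar b}D_aW\overline{D_bW}\,\Big]-\frac{4e^{\cK}}{Q^2}\,Q^{ij}W_i\overline{W_j}.
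\end{equation}

\subsection{The condensate and the wall potential}

We now take the standard superpotential
\begin{equation}\label{W}
W=W[n]+\sum_wW_{(w)}(f_{(w)},\fz),
\end{equation}
and write $W'_{(w)}=\partial W_{(w)}/\partial f_{(w)}$. A single condensate has $W_{(w)}=Ae^{-\epsilon f_{(w)}}$, but sums of such terms are also allowed.

Consider the constant vector fields
\begin{equation}
\partial_{(N+1)}=\frac{\partial}{\partial L},\qquad
\partial_{(0)}=\frac{\partial}{\partial L}+\sum_{p=1}^N\frac{\partial}{\partial x_p}+\alpha^{(0)}_k\frac{\partial}{\partial\eta_k}.
\end{equation}
Each moves one wall outwards and leaves the rest of the profile unchanged. Indeed, \eqref{BPS} and $\sum_p\alpha^{(p)}=0$ give
\begin{equation}\label{move}
\partial_{(w)}\Ho_k(x_p)=\delta_{wp}\,\alpha^{(w)}_k,\qquad \partial_{(w)}Q=V_{(w)}.
\end{equation}
For $w=0$, the second relation uses $V_{(0)}-V_{(N+1)}=\int\ha_kP^kdx$. By \eqref{legendre}, it states that the components of $\partial_{(w)}$ are the coefficients of the $\Phi^i$ in $f_{(w)}$. It follows that
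\begin{equation}\label{local}
\phi^iW_i=\sum_wV_{(w)}W'_{(w)},\qquad
Q^{ij}W_i\overline{W_j}=\sum_{w,w'}W'_{(w)}\overline{W'_{(w')}}\,\partial_{(w)}\partial_{(w')}Q
=\sum_w\alpha^{(w)}_kP^k(x_w)\,|W'_{(w)}|^2.
\end{equation}

Since $P^k=a^4b^k$, the potential \eqref{UF} now has exactly the form \eqref{U5}. Switch on one condensate at a time. The terms linear in $n$ then fix $\Lambda_{(w)}$ through \eqref{hodge}, and the remainder fixes $u_{(w)}$. The result is
\begin{gather}
W[\Lambda_{(w)}]=W_{(w)}-2VW'_{(w)},\qquad W_a[\Lambda_{(w)}]=D_aW_{(w)},\label{Lambda}\\
u_{(w)}=-4e^{\cK}\,\alpha^{(w)}_kb^k\,|W'_{(w)}|^2,\label{u}
\end{gather}
with all fields evaluated on the wall. This matching is a strong test of the locality assumed in Section~\ref{setup}. A general entry of $Q^{ij}$ contains an integral over the bulk. Yet \eqref{local} has no such integral, no term on a five-brane and no product of the two condensates.

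For a single condensate, the prefactor of $Ae^{-\epsilon f}$ in \eqref{Lambda} is
\begin{equation}\label{prefactor}
1+\epsilon(f+\bar f).
\end{equation}
This replaces the approximation $\epsilon(S+\bar S)$ of \cite{GLO2} and holds throughout moduli space. The complicated prefactor reported there results from requiring the perfect square alone to reproduce the supergravity potential. The missing piece is \eqref{u}. In terms of the wall tension $\sigma_{(w)}$ it reads
\begin{equation}\label{mu}
u_{(w)}=-\mu_{(w)}\sigma_{(w)},\qquad \sigma_{(w)}=\frac{\alpha^{(w)}_kb^k}{2V},\qquad \mu_{(w)}=8Ve^{\cK}|W'_{(w)}|^2.
\end{equation}
A condensate therefore multiplies the tension of its wall by $1-\mu_{(w)}$. A similar relation between superpotentials and detuned tensions is known in the supersymmetric Randall-Sundrum model \cite{BR}.

The new term can be checked at weak warping without five-branes. There ${\rm Re}\,S=V_0$ is the average volume, and $f=S+\epsilon_0\tau_kT^k$ on a wall with tension vector $\tau_k$. The tree level K\"ahler potential gives $K^{f\bar f}=4V_0^2$ to first order. Hence $K^{f\bar f}-(f+\bar f)^2=-8\epsilon_0V_0\tau_kt^k$, which is the leading value of $-4Q\alpha_kP^k$.

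\section{Flux and Gaugino Condensation: Anti-Brane Case}\label{anti}

The functions \eqref{Lambda} and \eqref{u} belong to the walls, so they are unchanged when anti-branes are placed in the bulk. Anti-branes instead alter the background on which these functions are evaluated. We now compute that background. In this section $P$, $\gamma$ and $\Gamma$ are evaluated on $\Ho(x)$, which includes the anti-brane charges, unless another argument is shown.

\subsection{The back-reaction}

Define
\begin{equation}
c_p=\Delta^{(p)}_k\gamma^k(x_p),\qquad c^k_p=\Gamma^{kl}(x_p)\,\Delta^{(p)}_l.
\end{equation}
At first order in $\lambda$, the energy \eqref{E} is
\begin{equation}\label{E1}
E_1=\sum_pc_p.
\end{equation}
At second order, the terms which depend on $h$ and $\omega$ are
\begin{equation}\label{quad}
\int_0^L\Big[\tfrac14\Gamma^{kl}y_ky_l-\tfrac12\dot\omega^2\Big]dx-\sum_p\big[c_p\,\omega(x_p)+c_p^k\,h_k(x_p)\big],
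\qquad y_k=\dot h_k+\Ho_k\dot\omega.
\end{equation}
The constraints \eqref{slice} linearize to $\int h_k\,dx=0$ and $\int(P\omega+P^kh_k)\,dx=0$. To solve them, introduce
\begin{equation}
\varrho(x)=\frac1Q\int_0^xP\,dx',\qquad \nu^k(x)=\frac1Q\Big(\int_0^xP^kdx'-\frac xL\int_0^LP^kdx'\Big).
\end{equation}
Integration by parts shows that the constraints are equivalent to
\begin{align}
h_k(x)&=\int_0^L\Big[\frac{x'}L-\Theta(x'-x)\Big]\dot h_k(x')\,dx',\nonumber\\
\omega(x)&=\int_0^L\Big\{\big[\varrho(x')-\Theta(x'-x)\big]\dot\omega(x')+\nu^k(x')\,\dot h_k(x')\Big\}dx',\label{integrate}
\end{align}
with $\dot h_k$ and $\dot\omega$ unconstrained. The source term in \eqref{quad} then becomes $-\int(j^k\dot h_k+j\dot\omega)\,dx$, where
\begin{equation}\label{currents}
j^k=\sum_p\Big\{c_p^k\Big[\frac xL-\Theta(x-x_p)\Big]+c_p\,\nu^k\Big\},\qquad
j=\sum_pc_p\big[\varrho-\Theta(x-x_p)\big].
\end{equation}
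The variational problem is now algebraic in $y_k$ and $\dot\omega$ at each point. Its solution is
\begin{equation}\label{solution}
y_k=2\Gamma_{kl}\,j^l,\qquad \dot\omega=j^k\Ho_k-j,\qquad \dot h_k=y_k-\Ho_k\dot\omega.
\end{equation}
Equations \eqref{integrate}--\eqref{solution} give the non-supersymmetric domain wall to first order in $\Delta$ at arbitrary warping. Substituting them into \eqref{quad} yields
\begin{equation}\label{E2}
E_2=\int_0^L\Big[\tfrac12\big(j^k\Ho_k-j\big)^2-\Gamma_{kl}\,j^kj^l\Big]dx.
\end{equation}

\subsection{The potential through third order}

The true stationary point differs from \eqref{solution}, taken with $\dot\fz=0$, by terms of order $\lambda^2$. Because $E$ is stationary, evaluating it on \eqref{solution} makes an error of order $\lambda^4$ only. The one requirement is that the constraints \eqref{slice} be maintained beyond linear order. On the first order fields,
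\begin{equation}
\int_0^LP(\Ho+h)\,e^{\omega}dx=Q\,(1+s)+O(\lambda^3),\qquad
s=\frac1{2Q}\int_0^LP\big[(\omega+\gamma^kh_k)^2-\Gamma^{kl}h_kh_l\big]dx.
\end{equation}
We must therefore shift $\omega$ by the constant $-s$. At third order this adds $sE_1$ to the energy. The other cubic terms of the anti-brane energy follow by expanding \eqref{E} with $Y_k=y_k+h_k\dot\omega$. Altogether,
\begin{align}
E_3={}&sE_1+\sum_p\Big[\tfrac12c_p\,\omega^2+\omega\,c_p^kh_k-\tfrac12\Gamma^{klm}\Delta^{(p)}_kh_lh_m\Big]_{x_p}\nonumber\\
&+\int_0^L\Big[\tfrac14\Gamma^{klm}y_ky_lh_m+\tfrac12\dot\omega\,\Gamma^{kl}y_kh_l
-\omega\big(\tfrac14\Gamma^{kl}y_ky_l-\tfrac12\dot\omega^2\big)\Big]dx.\label{E3}
\end{align}

The flux and condensate terms are already of order $\lambda^2$, so they need only the first order fields. The quantities on which they depend are
\begin{equation}\label{shifted}
I=Q\Big(1+\int_0^L\nu^k\dot h_k\,dx\Big),\qquad
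H_{(w)}=\big[\Ho+h\big]_{x_w},\qquad V_{(w)}=P(H_{(w)})\,e^{\omega(x_w)}.
\end{equation}
The first follows from $I-Q=\int P\omega\,dx=-\int P^kh_k\,dx$, at linear order, and an integration by parts. It gives the coupling between anti-branes and flux. The last gives the anti-brane threshold correction to the gauge couplings, to all orders in the warping. This completes the calculation of $U$ through order $\lambda^3$. The result is written out in Section~\ref{concl}.

\subsection{The weakly warped limit}

To compare with \cite{GLO1,GLO2}, take a single anti-brane with tension vector $\delta_k$, so that $\Delta_k=2\epsilon_0\delta_k$. Let $V_0$ and $b_0^k$ be the averages of $V$ and $b^k$, let $b_0$ be the proper length of the interval, and put $\epsilon_S=\epsilon_0b_0/V_0$. Up to relative corrections of order $\epsilon_S^2$, averages in $x$ and in $r$ agree, and $L=b_0V_0^{-2/3}$, $Q=b_0V_0^{1/3}$. Write $z=x/L$, with the anti-brane at $\bar z$. The function
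\begin{equation}
g(z,z')=\tfrac13-\tfrac12\big[\,|z-z'|+z(1-z)+z'(1-z')\big]
\end{equation}
has zero average and satisfies $\partial_zg=z-\Theta(z-z')$. Hence
\begin{equation}
\Ho_k=\langle H_k\rangle+L\sum_p\alpha^{(p)}_k\,g(z,z_p).
\end{equation}
At leading order $\nu^k=0$ and $\varrho=z$, and $\Gamma^{kl}H_l=\gamma^k$ implies $j^k\Ho_k=j$. Therefore
\begin{equation}
\omega=0,\qquad h_k=2L\Delta_k\,g(z,\bar z),\qquad E_2=-L\,\Gamma^{kl}\Delta_k\Delta_l\,g(\bar z,\bar z).
\end{equation}
Expanding $E_1$ about $\langle H\rangle$ and using $\sum_p\beta^{(p)}=0$, we find
\begin{equation}
\frac{E_1+E_2}{Q^2}=\frac{2\epsilon_0}{V_0b_0^2}\Big\{\delta_kb_0^k+\epsilon_SG^{kl}\delta_k
\Big[\sum_p\tau^{(p)}_l\big(|\bar z-z_p|+z_p(1-z_p)\big)-\tfrac23\delta_l\Big]+O(\epsilon_S^2)\Big\}.
\end{equation}
This is the potential ${\cal V}_1+{\cal V}_2$ of \cite{GLO1,GLO2}, including the self-interaction $-\frac23\delta_l$. Our overall normalization is larger by a factor of two, both here and in the flux term. In the same limit, \eqref{shifted} becomes
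\begin{equation}
V_{(0)}=V_0+\epsilon_0t^k\Big[\sum_p\tau^{(p)}_k(z_p^2-2z_p)+\tfrac43\delta_k\Big],\qquad
V_{(N+1)}=V_0+\epsilon_0t^k\Big[\sum_p\tau^{(p)}_kz_p^2-\tfrac23\delta_k\Big].
\end{equation}
These are the real parts of the gauge kinetic functions of \cite{GLO2}.

Finally, $Q^2I=V_0b_0^3\,(1+O(\epsilon_S^2))$, which explains why no effect of anti-branes on the flux potential was seen there. The condensate terms of \cite{GLO2} are recovered on replacing \eqref{prefactor} by $\epsilon(S+\bar S)$ and dropping $D_aW_{(w)}$ and $u_{(w)}$. The last step is not always a small change. Where the condensate cancels the flux, the perfect square vanishes and $u_{(w)}$ is their entire contribution to the potential.

\section{De Sitter Vacua}\label{dS}

We now ask whether these ingredients can give a vacuum with positive energy. Suppose first that one wall, $w'$, has no condensate. Keeping only the leading contribution of each source, the potential is $U={\cal A}/Q^3+{\cal B}/Q^2$. Here ${\cal A}\geq0$ is the perfect square, and ${\cal B}$ is the sum of $E_1$ and $a^4u$ on the other wall. By \eqref{move}, $\partial_{(w')}$ annihilates both ${\cal A}$ and ${\cal B}$, so
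\begin{equation}\label{runaway}
\partial_{(w')}U=-\frac{V_{(w')}}{Q}\Big(2U+\frac{\cal A}{Q^3}\Big).
\end{equation}
Wherever $U>0$, this wall is pushed outwards.

Higher orders in the back-reaction cannot produce a de Sitter vacuum either. To show this we return to five dimensions and make no expansion. We will evaluate the Hamiltonian constraint on a wall, a method which has been applied to O8-planes in \cite{CDT}. Related no-go results for O8-planes and for the weakly coupled heterotic string appear in \cite{CJ,Quigley}.

Consider the left wall and drop its label. The right wall is treated by reflecting the interval. Let $\varphi=(\ln V,b^k)$, with field space metric $\frac12(d\ln V)^2+\frac12G_{kl}\,db^kdb^l$ and gradient $\nabla$. On the surface $d_{klm}b^kb^lb^m=6$, the inverse of $G_{kl}$ is $G^{kl}-\frac13b^kb^l$. The bulk potential next to the wall is therefore related to the tension $\sigma$ in \eqref{mu} by
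\begin{equation}\label{bulkpot}
U_5\equiv\frac{G^{kl}\alpha_k\alpha_l}{4V^2}=\tfrac12|\nabla\sigma|^2-\tfrac23\sigma^2.
\end{equation}
The $rr$ Einstein equation is
\begin{equation}\label{constraint}
\frac{R_4}{2a^2}=6(\partial_r\ln a)^2-\tfrac12|\partial_r\varphi|^2+U_5-\frac{\|\partial_r\xi\|^2}{V}
-\cK_{a\bar b}\,\partial_r\fz^a\partial_r\bar\fz^{\bar b}.
\end{equation}
Varying the boundary values of $a$ and $\varphi$, with $\xi=-\Lambda$ on the wall, gives the junction conditions
\begin{equation}\label{junction}
\partial_r\ln a=-\tfrac13(\sigma+u),\qquad \partial_r\varphi=\nabla\sigma+J,\qquad
J=\nabla u+\frac2V\langle\partial_r\xi,\nabla\Lambda\rangle,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the Hodge inner product. Insert these into \eqref{constraint}. The terms involving only $\sigma$ cancel by \eqref{bulkpot}. Completing the square in $\partial_r\xi$ leaves
\begin{align}
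\frac{R_4}{2a^2}={}&\tfrac43\sigma u+\tfrac23u^2-\nabla\sigma\cdot\nabla u+\frac{\|\nabla\sigma\cdot\nabla\Lambda\|^2}{V}\nonumber\\
&-\tfrac12|J|^2-\frac{\|\partial_r\xi+\nabla\sigma\cdot\nabla\Lambda\|^2}{V}-\cK_{a\bar b}\,\partial_r\fz^a\partial_r\bar\fz^{\bar b}.\label{identity}
\end{align}
The second line is non-positive, so the first line bounds the curvature from above. This holds for arbitrary functions $u$ and $\Lambda$.

If the wall has no condensate, then $u=0$ and $\nabla\Lambda=0$, and so $R_4\leq0$. We conclude that \emph{there is no de Sitter solution if either wall is free of gaugino condensates}. This is true for any threefold, any flux, any local dynamics on the other wall, and any number of fully back-reacted anti-branes. The conclusion does not rely on the matching of Section~\ref{susy}.

If both walls carry condensates, each gives its own bound. Take $W_{(w)}=A(\fz)e^{-\epsilon f}$ and use \eqref{Lambda} and \eqref{mu}. On functions independent of $b^k$ we have $\nabla\sigma\cdot\nabla=-2\sigma V\partial_V$. Furthermore,
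\begin{equation}
V\partial_V\mu=(1-2\epsilon V)\mu,\qquad 8V\|\partial_V\Lambda\|^2=\mu\big[(2\epsilon V-1)^2+|D\ln A|^2\big],
\end{equation}
where $|D\ln A|^2=\cK^{a\bar b}D_aA\,\overline{D_bA}/|A|^2$. The first line of \eqref{identity} then gives
\begin{equation}\label{bound}
\frac{R_4}{a^2}\leq 8\epsilon^2Ve^{\cK}|A|^2e^{-2\epsilon V}
\Big\{4U_5+\sigma^2\Big[(2\epsilon V+1)^2-4+|D\ln A|^2+\tfrac43\mu\Big]\Big\}.
\end{equation}
The left side is the curvature measured on the wall. The right side involves only quantities on that wall. Even a very weak condensate on the visible wall therefore caps the Hubble rate there, whatever the flux, the anti-branes and the hidden sector may be.

\section{Conclusions}\label{concl}

We have derived the potential due to anti-branes, flux and gaugino condensation in five-dimensional heterotic M-theory without expanding in the warping. Combining Sections~\ref{susy} and~\ref{anti}, it is
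\begin{align}
U={}&\frac{E_1+E_2+E_3}{Q^2}
+\frac{e^{\cK}}{Q^2I}\Big[\,\Big|W-\sum_w\big(f_{(w)}+\bar f_{(w)}\big)W'_{(w)}\Big|^2+\cK^{a\bar b}D_aW\overline{D_bW}\,\Big]\nonumber\\
&-\frac{4e^{\cK}}{Q^2}\sum_w\alpha^{(w)}_kP^k(H_{(w)})\,|W'_{(w)}|^2+O(\lambda^4).\label{final}
\end{align}
Here $Q$ is given by \eqref{Q}, the anti-brane energies by \eqref{E1}, \eqref{E2} and \eqref{E3}, and $W$ by \eqref{W}. The quantities $I$, $H_{(w)}$ and ${\rm Re}\,f_{(w)}=V_{(w)}$ are given by \eqref{shifted}. All of the dependence on the warping is contained in explicit integrals along the interval, built from the intersection numbers and the charges. The potential of \cite{GLO2} is the weak warping, large modulus limit of \eqref{final}.

The wall term was obtained by matching to four-dimensional supergravity, and we have not derived it from the four-fermion terms in eleven dimensions. Nor have we computed the anti-brane corrections to the kinetic terms at finite warping. These are needed for the masses of the moduli, although not for the location or energy of a vacuum.

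The identity \eqref{identity} shows what a de Sitter vacuum requires. Either both walls must carry non-trivial dynamics, or effects outside the local classical theory must be important. Examples of the latter are the membranes ending on the visible wall in \cite{BO} and the Casimir energy considered in \cite{MOS,ABCV}. Our result does not exclude those proposals. It does exclude a de Sitter vacuum built only from flux, anti-branes and hidden sector condensates.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: The Energy Functional}

Let $b_k=\frac12d_{klm}b^lb^m$, so that $b_kb^k=3$ and $b_k\,db^k=0$. From $G_{kl}=b_kb_l-d_{klm}b^m$ we get $G_{kl}b^l=b_k$ and $db_k=-G_{kl}\,db^l$. Since $H_k=a^2b_k$,
\begin{equation}\label{dH}
dH_k=a^2G_{kl}\big(2b^l\,d\ln a-db^l\big).
\end{equation}
This map is invertible, so the $H_k$ are local coordinates. Contracting with $b^k$ gives $d\ln P=a^{-2}b^kdH_k$, that is, $\gamma^k=a^{-2}b^k$. Differentiating again and using \eqref{dH} gives $d\gamma^k=-a^{-4}G^{kl}dH_l$. This proves \eqref{Pdefs}. It also follows that
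\begin{equation}\label{ids}
\gamma^kH_k=3,\qquad \Gamma^{kl}H_l=\gamma^k,\qquad
\Gamma^{kl}dH_k\,dH_l=12\,(d\ln a)^2+G_{kl}\,db^kdb^l.
\end{equation}

The gravitational part of \eqref{action}, with its boundary terms, reduces to $\int dr\,[\frac12a^2R_4+6a^4(\partial_r\ln a)^2]$. For any field $q$, the change of variables \eqref{vars} gives $a^4(\partial_rq)^2dr=e^{-\omega}\dot q^2dx$. Using \eqref{ids} and $\ln V=6\ln a+\omega$, the gradient terms of $a$, $b^k$ and $V$ in $E$ become
\begin{equation}
e^{-\omega}\Big[-6\frac{\dot a^2}{a^2}+\tfrac14G_{kl}\dot b^k\dot b^l+\frac{\dot V^2}{4V^2}\Big]
=e^{-\omega}\Big[\tfrac14\Gamma^{kl}(\dot H_k+H_k\dot\omega)(\dot H_l+H_l\dot\omega)-\tfrac12\dot\omega^2\Big].
\end{equation}
The bulk potential contributes $\frac14e^{-\omega}\Gamma^{kl}\ha_k\ha_l$. Now
\begin{equation}
\frac{d}{dx}\big(e^{-\omega}\gamma^k\big)=-e^{-\omega}\Gamma^{kl}\big(\dot H_l+H_l\dot\omega\big).
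\end{equation}
On each segment, the sum of the gradient and potential terms is therefore
\begin{equation}
e^{-\omega}\Big[\tfrac14\Gamma^{kl}Y_kY_l-\tfrac12\dot\omega^2\Big]+\frac12\frac d{dx}\big(e^{-\omega}\ha_k\gamma^k\big).
\end{equation}
The total derivatives add up to $-\frac12\sum_p[e^{-\omega}\alpha^{(p)}_k\gamma^k]_{x_p}$. The tensions in \eqref{action} contribute $\frac12\sum_p[e^{-\omega}(\alpha^{(p)}_k+2\Delta^{(p)}_k)\gamma^k]_{x_p}$. Only the $\Delta$ terms survive, which proves \eqref{E}.

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B: Positivity of the K\"ahler Metric}

We show that $\phi^i\phi^j-QQ^{ij}$ is positive definite when there are no anti-branes. This says that $\ln Q$ is strictly concave. The argument adapts the local form of Pr\'ekopa's theorem due to Ball, Barthe and Naor \cite{BBN}.

Let a prime denote the derivative along a straight line in $\ell$ space, and write $P^{kl}=\partial P^k/\partial H_l=P(\gamma^k\gamma^l-\Gamma^{kl})$. At fixed $x$, the profile changes at the rate
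\begin{equation}
v_k(x)=\eta_k'+\sum_{p=1}^N\alpha^{(p)}_kx_p'\,\Theta(x-x_p).
\end{equation}
Put $m_p=\alpha^{(p)}_kP^k(x_p)$, which is positive because five-branes wrap effective curves. Then
\begin{align}
Q'&=\int_0^LP^kv_k\,dx+P|_{x=L}\,L',\\
Q''&=\int_0^LP^{kl}v_kv_l\,dx-\sum_{p=1}^Nm_p\,x_p'^{\,2}+\Big[2P^kv_kL'-\ha_kP^kL'^{\,2}\Big]_{x=L}.\label{Qpp}
\end{align}
Define the continuous function $\psi$ by
\begin{equation}
P\psi=\int_0^x\Big(\frac{Q'}{Q}P-P^kv_k\Big)dx,
\end{equation}
and let $e_k=v_k-\ha_k\psi$. Then $\psi(0)=0$, $\psi(L)=L'$ and $\dot\psi+\gamma^ke_k=Q'/Q$.

The function $B=2P^kv_k\psi-\ha_kP^k\psi^2$ vanishes at $x=0$ and equals the last term of \eqref{Qpp} at $x=L$. It jumps by $m_p(2x_p'\psi-\psi^2)$ at $x_p$. Between the branes,
\begin{equation}
P^{kl}v_kv_l+\dot B=P^{kl}e_ke_l+2P^ke_k\dot\psi=P\Big[\frac{Q'^{\,2}}{Q^2}-\dot\psi^2-\Gamma^{kl}e_ke_l\Big].
\end{equation}
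Integrating, we obtain
\begin{equation}
\frac{Q'^{\,2}}{Q}-Q''=\int_0^LP\big(\dot\psi^2+\Gamma^{kl}e_ke_l\big)dx+\sum_{p=1}^Nm_p\big(x_p'-\psi(x_p)\big)^2.
\end{equation}
The right side vanishes only if $\psi$, $e_k$ and all the $x_p'$ vanish, which forces $\ell'=0$. This proves positivity.

It follows that $Q^{ij}$ is negative definite on the hyperplane $\phi^i\ell'_i=0$. Since $Q^{ij}\ell_i\ell_j=12Q>0$, its remaining eigenvalue is positive. Hence $Q^{ij}$ is invertible.

\section*{Appendix C: Existence of the Expansion}

Fix moduli for which $\Ho(x)$ corresponds to $a>0$ and to a point in the interior of the K\"ahler cone for all $x\in[0,L]$. Eliminate $\xi$ by solving its linear equation. Regard $E$ as a function of $\lambda$ and of $\Psi=(\dot h,\dot\omega,\dot\fz)$, which we take in the Banach space of functions continuous on each closed segment, with the supremum norm. The integration constants are determined analytically by \eqref{slice} and by the average of $\fz$.

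Each term of \eqref{E} is built analytically from $\Psi$, from its integrals, and from the values of those integrals at the $x_p$. The functional derivative $\delta E/\delta\Psi$ is therefore an analytic map into the same Banach space. It vanishes at $\Psi=0$, $\lambda=0$. Its linearization there is pointwise multiplication by the Hessian of
\[
\tfrac14\Gamma^{kl}y_ky_l-\tfrac12\dot\omega^2+\cK_{a\bar b}\,\dot\fz^a\dot{\bar\fz}^{\bar b},
\]
which has a bounded inverse. By the analytic implicit function theorem, there is a unique small stationary point $\Psi(\lambda)$, and it is analytic in $\lambda$. The same is then true of $U$.

The linear term of $\Psi(\lambda)$ is \eqref{solution}, with $\dot\fz=0$. Taylor expansion of $E$ about $\Psi(\lambda)$ has no linear term. An error of order $\lambda^2$ in $\Psi$ thus changes $E$ at order $\lambda^4$, as used in Section~\ref{anti}.

\end{document}
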